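\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Dimension constraints for intermediate curvature\\ with more than $m$ circle factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brendle-Hirsch-Johne \cite{BHJ} ruled out positive $m$-intermediate curvature on $T^m\times S^{n-m}$ for $n\leq7$, and Xu \cite{Xu} constructed such metrics when $n(m-2)>m^2-2$. We replace $T^m$ in Xu's theorem by any closed manifold whose dimension satisfies an explicit bound, which grows linearly in $n$. For a fixed sphere factor $S^k$, $k\geq3$, and large $n$, we show that existence continues past this bound by a positive fraction of $n$. In the other direction, we prove in all dimensions that a closed manifold with almost nonnegative Ricci curvature, nonnegative $m$-intermediate curvature and $b_1>m$ splits locally. As a result, we determine exactly when the product metric on $T^\ell\times S^k$ can be perturbed to positive $m$-intermediate curvature.
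\end{abstract}

\section{Introduction}

The intermediate curvature conditions run from positive Ricci curvature to positive scalar curvature. This paper is about the size of the tori that they allow as factors.

\begin{defn}[cf. \cite{BHJ}]
Let $\{e_a\}_{a=1}^n$ be an orthonormal frame at a point of an $n$-manifold, and let $V=\operatorname{span}\{e_1,\cdots,e_j\}$. We set
\[\C(V)=\sum_{a=1}^j\sum_{b=a+1}^n\sec(e_a,e_b)=\tr_V\Ric-\sum_{a<b\leq j}\sec(e_a,e_b).\]
For $1\leq m\leq n-1$, the $m$-intermediate curvature $\C_m$ is the restriction of $\C$ to $m$-planes. The conditions $\C_m>0$ and $\C_m\geq0$ refer to all $m$-planes at all points.
\end{defn}

We will often use the fact that
\begin{equation}\label{eq:half}
\C(V)\geq\tfrac12\tr_V\Ric\qquad\text{when }\sec\geq0.
\end{equation}
For instance, it shows that the product $T^\ell\times S^k$ ($k\geq2$) has $\C_m>0$ if $\ell<m$. The next case $\ell=m$ was treated by Brendle-Hirsch-Johne using \textit{stable weighted slicings}. These are chains of smooth closed two-sided hypersurfaces $M=\Sigma_0\supset\cdots\supset\Sigma_m$ with positive weights $\rho_0=1,\rho_1,\cdots,\rho_m$. Each $\Sigma_j$ is a stable critical point of the $\rho_{j-1}$-weighted area in $\Sigma_{j-1}$, and $\rho_j/\rho_{j-1}$ is a first eigenfunction of its stability operator.

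\begin{theorem}[\cite{BHJ}]\label{thm:BHJ}
If $n(m-2)\leq m^2-2$, then a closed orientable $n$-manifold with $\C_m>0$ has no stable weighted slicing of order $m$. In particular, $T^m\times S^{n-m}$ has no metric with $\C_m>0$ when $n\leq7$.
\end{theorem}

The associated rigidity theorem is due to Chu-Kwong-Lee \cite{CKL} for $n\leq5$ and to Xu \cite{Xu} for $n=6$. Xu also found that the algebraic constraint cannot be removed.

\begin{theorem}[\cite{Xu}]\label{thm:Xu}
If $n(m-2)>m^2-2$, then $T^m\times S^{n-m}$ admits a metric with $\C_m>0$.
\end{theorem}

We ask how many circle factors such a counterexample can have. Our first result shows that there can be many more than $m$, and that the torus may be replaced by any manifold.

\begin{theorem}\label{thm:existence}
Let $B$ be a closed manifold of dimension $\ell=n-k$, and let $1\leq m\leq n-1$. Then $B\times S^k$ admits a metric with $\C_m>0$ in each of the following cases.
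\begin{enumerate}
\item[(i)] We have $n(m-2)>m^2-2$ and
\begin{equation}\label{eq:range}
\ell\leq m+\frac{m-2}{m^2}\big(n(m-2)-m^2+2\big).
\end{equation}
\item[(ii)] We have $k\geq3$, $n\geq n_k$ and $m\geq\theta_kn$. Here $n_k$ and $\theta_k$ are constants depending only on $k$, and
\[\theta_k<\frac4{k+2}.\]
\end{enumerate}
In both cases, surgeries of codimension at least $k+1$ on closed $n$-manifolds preserve the existence of metrics with $\C_m>0$.
\end{theorem}

Taking $B=T^m$ in (i) recovers Theorem \ref{thm:Xu}. Equality is allowed in \eqref{eq:range}, which gives, for example, $\C_3>0$ on $T^4\times S^{12}$ and $\C_4>0$ on $T^5\times S^6$. For comparison, the surgery theorems of Labbi \cite{Labbi} and Hoelzel \cite{Hoelzel} require codimension at least $n-m+2$, which corresponds to $\ell\leq m-1$.

Like the constraint in Theorem \ref{thm:Xu}, the bound \eqref{eq:range} comes from the discriminant of a quadratic form, so one might expect it to be sharp. Part (ii) shows that it is not. For fixed $k$, \eqref{eq:range} reads $m\geq\frac4{k+2}n-O(1)$, and (ii) goes past it by an amount linear in $n$.

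Let us describe how this happens. Our handles are built on a paraboloid, whose curvature keeps all inequalities strict even where the discriminant vanishes. For metrics that depend on a fixed number of variables, the condition $\C_m>0$ has a limit as $n\to\infty$ and $m/n\to\theta$. We solve this limiting problem at the critical value $\theta=\frac4{k+2}$, on a single compact manifold $T^{d-1}\times[-1,1]\times S^k$. By compactness, the same solution works for slightly smaller $\theta$ and all large $n$. After multiplying by a flat torus, we use it in place of the top-dimensional handles of $B$. The slow deformations near a submanifold are in the spirit of Gromov-Lawson \cite{GL}, and handles with a very small spherical fiber go back to Sha-Yang \cite{ShaYang}.

\vspace{12pt}

The metrics of Theorem \ref{thm:Xu} can be chosen close to a product, so they have almost nonnegative Ricci curvature. Our second result shows that this is impossible with one more circle, in any dimension. We write $\C_m^-(x)=\max\{0,-\min_V\C(V)\}$, where $V$ runs over the $m$-planes at $x$.

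\begin{theorem}\label{thm:rigidity}
There are constants $\epsilon(n),C(n)>0$ with the following property. Let $1\leq m\leq n-1$, and let $M$ be a closed connected $n$-manifold with
\[\Ric\geq-\epsilon(n)\diam(M)^{-2},\qquad b_1(M)>m.\]
Then every harmonic 1-form $\omega$ with $\int_M|\omega|^2=\Vol(M)$ satisfies
\begin{equation}\label{eq:bochner}
\int_M|\D\omega|^2\leq C(n)\int_M\C_m^-.
\end{equation}
In particular, if $\C_m\geq0$, then the universal cover is isometric to $\RR^{b_1}\times N$ with $\Ric_N\geq0$.
\end{theorem}

Thus positive $m$-intermediate curvature improves the bound $b_1\leq n$ of Gromov \cite{Gromov} and Gallot \cite{Gallot} to $b_1\leq m$. This is optimal whenever $n(m-2)>m^2-2$. No upper curvature bound or lower volume bound is assumed. For perturbations of products we obtain a complete answer.

\begin{cor}\label{cor:product}
Let $T^\ell$ be a flat torus, and let $N^{n-\ell}$ be closed and connected with $\sec\geq0$ and $\Ric>0$. Let $1\leq m\leq n-1$. The product metric on $T^\ell\times N$ is a $C^\infty$ limit of metrics with $\C_m>0$ if and only if
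\[\ell<m,\qquad\text{or}\qquad \ell=m\ \text{ and }\ n(m-2)>m^2-2.\]
\end{cor}

The closest precedent for Theorem \ref{thm:rigidity} is due to Chen-Zhang \cite{ChenZhang}. They used harmonic forms to exclude 2-positive Ricci curvature in a $C^{2,\alpha}$ neighborhood of a metric with three parallel 1-forms. Under almost nonnegative Ricci curvature, Cucinotta-Mondino \cite{CM} bounded $b_1$ using partial sums of Ricci eigenvalues, and Antonelli \cite{Antonelli} estimated integrals of $\C_m$ by Hessians of harmonic functions. These two works need a definite amount of positive curvature compared with the negative part of $\Ric$. Here we have to determine the sign of the Hessian terms, and Xu's examples show that the sign can be wrong for a single $m$-plane. We therefore average over the $m$-planes in the span of $m+1$ harmonic forms, with a weight that depends on their Gram matrix.

We do not determine the exact range in Theorem \ref{thm:existence}, and our constants $\theta_k$ are not explicit. In particular, we do not know whether $T^{n-2}\times S^2$ can have $\C_m>0$ when $n(m-2)>m^2-2$.

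\vspace{12pt}

Section \ref{sec:large} contains the construction for Theorem \ref{thm:existence}. Section \ref{sec:ricci}, which is independent of it, proves Theorem \ref{thm:rigidity}. Corollary \ref{cor:product} is deduced in Section \ref{sec:product}.

\vspace{12pt}

\textbf{Notations.} The unit round metric on $S^q$ is $h_q$. For a subspace $V$, we write $\tr_V$ for the trace over $V$, and $|du|_V^2=\tr_V(du\otimes du)$. Our convention is $\sec(e,e')=R(e,e',e',e)$ for orthonormal $e,e'$.

\section{The Case of Large Deformations}\label{sec:large}

\subsection{A family of conformal inequalities}

Given parameters $\theta,\iota$, set
\[\alpha=1-\theta-\iota,\qquad\beta=1-\frac\theta2-\frac{3\iota}2,\qquad\mu=\theta\beta-\alpha\iota.\]
For a metric $g$ and a function $u$ on a manifold $X$, and a tangent subspace $V$, define
\begin{equation}\label{eq:P}
P(V)=\C(V)+\alpha\tr_V\big(\D^2u+\iota\,du\otimes du\big)+\theta\big(\Delta u-\beta|du|^2\big).
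\end{equation}
We call the pair $(g,u)$ \textit{positive} if $P(V)>0$ for every admissible $V$. There are two settings.
\begin{enumerate}
\item[(I)] $\dim X=n$, $3\leq m\leq n-1$ and $(\theta,\iota)=(\frac mn,\frac1n)$. The admissible subspaces are the $m$-planes.
\item[(II)] $0<\theta<1$ and $\iota=0$. All subspaces are admissible, including $V=0$.
\end{enumerate}
In both settings we have $\alpha,\beta\in[0,1]$, $\mu>0$ and $2\iota\leq\theta$. Positivity is unchanged by rescaling $g$ or by adding a constant to $u$.

In setting (I), the conformal change formula for sectional curvature shows that the $m$-intermediate curvature of $e^{-2u/n}g$ is $e^{2u/n}P$. So positive pairs correspond to metrics with $\C_m>0$. In this setting $2n^2\mu=(m-1)(2n-m-2)$. Setting (II) is the limiting problem, in the following sense.

\begin{lemma}\label{lemma:limit}
Let $X$ be compact, possibly with boundary, and let $(g,u)$ be positive in setting (II) with $\theta=\theta_0$. There is $\eta>0$ such that, whenever $n>1/\eta$ and $|m/n-\theta_0|<\eta$, the pair $(g+g_{\mathrm{flat}},u)$ on $X\times T^{n-\dim X}$ is positive in setting (I).
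\end{lemma}

\begin{proof}
Let $V$ be an $m$-plane tangent to the product. Restrict the orthogonal projection onto $V$ to a quadratic form on $TX$, and diagonalize it in an orthonormal basis $\{e_i\}$, with eigenvalues $t_i\in[0,1]$. Then
\[P(V)=\sum_it_i\big(\Ric_{ii}+\alpha u_{ii}+\alpha\iota u_i^2\big)-\sum_{i<j}t_it_j\sec(e_i,e_j)+\theta\big(\Delta u-\beta|du|^2\big).\]
This is affine in each $t_i$. Hence it is at least the minimum of \eqref{eq:P} over all subspaces of $TX$. By compactness, that minimum is positive for $(\theta,\iota)$ near $(\theta_0,0)$.
\end{proof}

Next consider a warped product $g=g_Y+e^{2\phi}h$ on $Y\times N^q$, where $\phi$ and $u$ are functions on $Y$. For $V\subset TY$ we have
\begin{equation}\label{eq:warped}
\begin{aligned}
P(V)&=\C_Y(V)-q\tr_V\big(\D^2\phi+d\phi\otimes d\phi\big)+\alpha\tr_V\big(\D^2u+\iota\,du\otimes du\big)\\
&\qquad+\theta\big(\Delta u+q\langle d\phi,du\rangle-\beta|du|^2\big),
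\end{aligned}
\end{equation}
with all derivatives taken on $Y$. When the fiber is small, only these subspaces matter (compare \cite[Section 2.2]{Xu}).

\begin{lemma}\label{lemma:fiber}
Let $(N,h)$ be closed with $\sec\geq0$ and $\Ric>0$. There is $c_0=c_0(h,\dim Y)>0$ such that the following holds. Suppose that \eqref{eq:warped} is positive for all admissible $V\subset TY$, and that $e^{2\phi}\Lambda\leq c_0$, where
\[\Lambda=|R_Y|+|\D^2\phi|+|d\phi|^2+|\D^2u|+|du|^2.\]
Then $(g,u)$ is positive.
\end{lemma}

\begin{proof}
Write $P=P_0+P_N$, where $P_N$ is the contribution of the intrinsic curvature of the fiber. Then $|P_0|\leq C\Lambda$. Let $\delta$ be the Hilbert-Schmidt norm of the projection $V\to TN$. By \eqref{eq:half} we have $P_N(V)\geq ce^{-2\phi}\delta^2$, which settles the case $\delta\geq\frac12$.

If $\delta<\frac12$, then $V$ is the graph of a linear map $L:V'\to TN$, where $V'\subset TY$ is admissible and $|L|\leq2\delta$. The function $P_0$ is invariant under the reflection that acts by $-1$ on $TN$, so it is even in $L$. Therefore
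\[P(V)\geq P(V')+(ce^{-2\phi}-C\Lambda)\delta^2>0.\qedhere\]
\end{proof}

\subsection{Necks and handles}

The lemmas of this subsection apply in both settings. We first bring a positive pair to a standard form near a submanifold.

\begin{lemma}\label{lemma:neck}
Let $(g,u)$ be positive on $X$, and let $S\times D^{q+1}\subset X$ be a tubular neighborhood of a closed, possibly disconnected, submanifold. Suppose that
\[0<\xi_0\leq2/\theta,\qquad\kappa:=q\theta-1+\iota-\mu\xi_0>0.\]
Let $\gamma$ be any metric on $S$, and let $0<a\leq1$. Then there is a positive pair on $X\setminus S$ that agrees with $(g,u)$ outside an arbitrarily small neighborhood of $S$, and that has the form
\begin{equation}\label{eq:standard}
\big(\gamma+dr^2+a^2r^2h_q,\ \ \xi_0\log r+c\big)
\end{equation}
for all small $r>0$. The constant $c$ is the same on all components of $S$.
\end{lemma}

\begin{proof}
After an isotopy, the tubular neighborhood is given near $S$ by Fermi coordinates, so that $r$ is the distance to $S$. We replace $u$ by $u+v(r)$, where $v'=\xi(r)/r$ and $0\leq\xi\leq\xi_0$. Up to a bounded error, $\D^2r$ is $1/r$ times the projection onto the $q$ spherical directions. Since $\iota\xi\leq1$, the resulting change $\delta P$ satisfies
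\begin{equation}\label{eq:radial}
\begin{aligned}
r^2\,\delta P(V)&\geq\alpha\big(r\xi'-\xi+\iota\xi^2\big)|dr|_V^2+\theta\big(r\xi'+(q-1)\xi-\beta\xi^2\big)-Cr\xi\\
&\geq\kappa\xi+\big(\alpha|dr|_V^2+\theta\big)r\xi'-Cr\xi.
\end{aligned}
\end{equation}
Choose a small $r_0$ with $Cr_0\leq\kappa/2$, and let $v=0$ for $r\geq r_0$. On $[r_0/2,r_0]$, take $\xi$ so small in $C^1$ that positivity is kept, with $\xi$ a positive constant near $r_0/2$. As $r$ decreases further, let $\xi$ increase to $\xi_0$ subject to $|r\xi'|\leq\kappa\xi/2$. The right side of \eqref{eq:radial} is nonnegative there. So the new pair is positive, and $v=\xi_0\log r+c$ for small $r$.

The same computation applies to the model \eqref{eq:standard} with $\gamma$ flat and any cone parameter $a'\in[a,1]$. This model has $\sec\geq0$, and hence satisfies $r^2P\geq\kappa\xi_0$.

Now define a path of pairs near $S$. For $0\leq\tau\leq1$ take
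\[\big((1-\tau)g+\tau(\gamma+dr^2+r^2h_q),\ \ (1-\tau)u+v\big),\]
and for $1\leq\tau\leq2$ lower the cone parameter from $1$ to $a$. Substitute a smooth function $\tau(r)$ that rises from $0$ to $2$ as $r$ decreases, pausing at the value $1$. For any $\epsilon>0$ we can arrange that $\tau=0$ for $r\geq\epsilon$ and that $|r\tau'|+|r^2\tau''|\leq\epsilon$.

Rescale the resulting metric by $r(x)^{-2}$ near a point $x$ with $r(x)\leq\epsilon$. As $\epsilon\to0$, the pair becomes uniformly $C^2$-close to one of the models above, up to an additive constant in the function. It is therefore positive for small $\epsilon$.
\end{proof}

For the handles $D^p\times S^q$ we assume that $p\geq1$ and
\begin{equation}\label{eq:hyp}
c_1:=\frac{q\theta^2}4-\mu\geq0,\qquad\sigma:=\frac{q\theta}2-1+\iota>0.
\end{equation}
The second inequality implies $q>2$. It is essential for us that $c_1=0$ is allowed.

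\begin{lemma}\label{lemma:handle}
Assume \eqref{eq:hyp}. In setting (II) with $p\leq2$, assume also that $q\theta^2>2$. Then there are $a\in(0,1]$ and $r_*>0$ with the following property. For arbitrarily large $R$, there is a positive pair on $D^p\times S^q$ that equals
\[\Big(R^2h_{p-1}+dr^2+a^2r^2h_q,\ \ \frac2\theta\log r\Big),\qquad r\leq r_*,\]
near the boundary $\{r=r_*\}$.
\end{lemma}

\begin{proof}
When $d\phi=\frac\theta2du$, formula \eqref{eq:warped} becomes
\begin{equation}\label{eq:ray}
P(V)=\C_Y(V)-(\sigma+\theta)\tr_V\D^2u+\theta\Delta u+c_1|du|_V^2+c_2\big(|du|^2-|du|_V^2\big),
\end{equation}
where
\[c_2=c_1+\frac{\theta^2}2+\frac{\theta\sigma}2+\alpha\Big(\frac\theta2-\iota\Big)>\frac{\theta^2}2.\]
Set $y_0=1/(2\sigma+2\theta)$. Fix a smooth positive function $y(s)$ such that $y=y_0$ for $s\leq0$, $0\leq(1/y)'\leq\theta/2$ everywhere, and $(1/y)'=\theta/2$ for $s\geq1$. Thus
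\[y\leq y_0,\qquad-\tfrac\theta2y^2\leq y'\leq0.\]
For $s\geq1$ we can write $y=2/(\theta r)$, where $r=s+s_0$. Set $r_*=2+s_0$.

The base $Y$ will be a ball $\{t\leq T+2\}$ with metric $dt^2+f(t)^2h_{p-1}$, where $T$ is large. We put $s=t-T$ and define $u$ by $u'=y(s)z'(t)$, for a radial function $z$ chosen below.

\vspace{6pt}
\textit{Case 1: $p\geq3$, or setting (I).} Let $Y$ lie on the paraboloid $z=|x|^2/2$ in $\RR^{p+1}$, with $z$ the height function, and let $\phi'=\frac\theta2u'$. Write $\varrho=\sqrt{1+f^2}$, so that $f'=1/\varrho$ and $z'=f/\varrho$. The radial and tangential sectional curvatures are $\varrho^{-4}$ and $\varrho^{-2}$. These are also the radial and tangential eigenvalues of $\D^2z$. So for $p\geq3$ we have
\[0<\D^2z\leq\Ric_Y.\]
(On Bryant's steady soliton the corresponding inequality is an equality.) Note that $\D^2u=y\D^2z+y'z'\,dt^2$. From \eqref{eq:half}, \eqref{eq:ray} and $y\leq y_0$ we obtain
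\begin{equation}\label{eq:brackets}
\begin{aligned}
P(V)&\geq\theta y\Delta z+|dt|_V^2\big[-\sigma y'z'+c_1(yz')^2\big]\\
&\qquad+\big(1-|dt|_V^2\big)\big[\theta y'z'+c_2(yz')^2\big].
\end{aligned}
\end{equation}
The first term is positive and the first bracket is nonnegative. For large $T$ the second bracket is also nonnegative, since $c_2>\theta^2/2$ and $z'$ is close to $1$ wherever $y'\neq0$. Thus $P>0$ on subspaces of $TY$. In setting (I) with $p\leq2$, no subspace of $TY$ is admissible, and there is nothing to check.

\vspace{6pt}
\textit{Case 2: $p\leq2$ in setting (II).} Let $Y$ be flat, with $z=t^2/(2T)$. The function
\[\Theta(\lambda)=\theta(\lambda-\beta)-\lambda^2/q\]
is increasing for $\lambda\leq q\theta/2$, and $\Theta(1)=\theta^2/2-1/q>0$. In particular $c_1=\Theta(q\theta/2)>0$. Fix $\lambda_0\in(\alpha,1)$ with $\Theta(\lambda_0)>0$. Then fix a nondecreasing function $\lambda(s)$ with $\lambda'<y_0\Theta(\lambda_0)$, which equals $\lambda_0$ on some half-line $s\leq-s_1$ and equals $q\theta/2$ for $s\geq0$. Let $q\phi'=\lambda(s)u'$.

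For $s\leq-s_1$, formula \eqref{eq:warped} gives
\[P(V)\geq p(1-\lambda_0)y_0/T+\Theta(\lambda_0)|du|^2>0.\]
On $-s_1\leq s\leq2$ we let $T\to\infty$, so that $f'/f\to0$ and $z'\to1$ smoothly. On $[-s_1,0]$ the limit of $P(V)$ is at least $y_0^2\Theta(\lambda)-y_0\lambda'>0$. On $[0,2]$ it is a convex combination of the two brackets in \eqref{eq:brackets} with $z'=1$, and both are positive. Hence $P>0$ on subspaces of $TY$ for large $T$.

\vspace{6pt}
In both cases $R:=f(T)\to\infty$, while $f/R\to1$ and $z'\to1$ smoothly on $1\leq s\leq2$. On this interval $y'=-\theta y^2/2$, so the two brackets have strictly positive limits. For large $T$ we may therefore cut off $f$ to $R$ and $z'$ to $1$ there, keeping the positivity of \eqref{eq:warped}.

Near the boundary we now have $u'=2/(\theta r)$ and $\phi'=1/r$. Choose the additive constants so that $u=\frac2\theta\log r$ and $e^\phi=ar$ there. As $\phi$ is nondecreasing in $t$, we have $e^\phi\leq ar_*$ on $Y$. Moreover, $\Lambda$ is bounded independently of $T$ and $a$. So Lemma \ref{lemma:fiber} applies for a small $a$ that does not depend on $T$.
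\end{proof}

\begin{lemma}\label{lemma:surgery}
Under the assumptions of Lemma \ref{lemma:handle}, let $X'$ be obtained from $X$ by surgery on $S^{p-1}\times D^{q+1}$. If $X$ has a positive pair, then so does $X'$, and the two pairs agree outside the surgery region.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:neck} with $\gamma=h_{p-1}$, $\xi_0=2/\theta$, and $a$ from Lemma \ref{lemma:handle}. This is allowed since $\kappa=\sigma+2c_1/\theta>0$. Rescale the handle metric by $R^{-2}$ and add a constant to its function. Near its boundary it then agrees with \eqref{eq:standard} at $r=r_*/R$, so it can be glued in when $R$ is large.
\end{proof}

\subsection{Counterexamples with more circle factors}

We use the following notation. Let $Y$ be a compact manifold with $\p Y=\p_-Y\sqcup\p_+Y$. Let $\p_-Y\times D^{k+1}$ be embedded in a manifold $X$ of dimension $\nu=\dim Y+k$. We allow $X$ to be empty if $\p_-Y$ is empty. Set
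\[X_Y=\big(X\setminus(\p_-Y\times D^{k+1})\big)\cup(Y\times S^k)\cup(\p_+Y\times D^{k+1}).\]
This is the new boundary obtained by attaching $Y\times D^{k+1}$ to $X\times[0,1]$. A handle decomposition of $(Y,\p_-Y)$ therefore leads from $X$ to $X_Y$. Each $0$-handle adds a sphere, and each $p$-handle with $p\geq1$ gives a surgery on $S^{p-1}\times D^{q+1}$ with $q=\nu-p$.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let $M^n$ be closed with $\C_m>0$, or empty. Let $Y^\ell$ be connected with $\p_+Y=\emptyset$. We show that $M_Y$ admits a metric with $\C_m>0$. The choice $Y=B$ gives the first assertion, and $Y=D^\ell$ gives surgeries of codimension $k+1$. Higher codimensions will be covered directly by Lemma \ref{lemma:surgery}.

\vspace{6pt}
\textit{Part 1: the range (i).} Here $m\geq3$, and \eqref{eq:range} is equivalent to
\[km^2\geq2(m-1)(2n-m-2).\]
This is the first inequality of \eqref{eq:hyp} for $q=k$ in setting (I). It implies
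\[km-2(n-1)\geq\frac2m\big(n(m-2)-m^2+2\big)>0,\]
which is the second one. So \eqref{eq:hyp} holds for all $q\geq k$, and Lemma \ref{lemma:surgery} applies to every surgery involved.

\vspace{6pt}
\textit{Part 2: the range (ii).} Let $\theta_0=4/(k+2)<1$. Since $\mu\leq\theta(1-\theta/2)$, the inequalities \eqref{eq:hyp} hold for all $q\geq k$ when $m/n\geq\theta_0$. In that case we argue as in Part 1. It remains to treat all large $n$ and all $m/n$ in some fixed neighborhood of $\theta_0$.

We first work in setting (II) with $\theta=\theta_0$. For $q=k$ we have $c_1=0$ and $\sigma=1-\theta_0>0$. Fix $d\geq3$ with $(d+k-2)\theta_0^2>2$. Consider the flat manifold
\[X=T^{d-1}\times\{\pm1\}\times\{x\in\RR^{k+1}:r=|x|\leq2\}.\]
Choose a nondecreasing function $\xi(r)$ that equals $r^2$ near $0$ and equals $1$ for $r\geq1$. Let $u'=\xi/r$, normalized by $u=\log r$ for $r\geq1$. We use \eqref{eq:radial} with $q=k$, $\xi_0=1$ and $C=0$. It gives $P\geq\kappa\xi/r^2$ with $\kappa\geq\sigma$. So the pair is positive on $X$, including at $r=0$ by continuity.

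Let $Y'=T^{d-1}\times[-1,1]$ with $\p_-Y'=\p Y'$, attached inside $\{r<1\}$. The pair $(Y',\p Y')$ has a handle decomposition with indices $1\leq p\leq d$. The corresponding surgeries have $q=d+k-p\geq k$, and $q\theta_0^2>2$ when $p\leq2$. By Lemma \ref{lemma:surgery} we get a positive pair on the compact manifold
\[X_{Y'}\cong T^{d-1}\times[-1,1]\times S^k,\]
which is unchanged near the boundary. All choices so far depend only on $k$.

By Lemma \ref{lemma:limit}, there is $\eta=\eta(k)>0$ such that for $n>1/\eta$ and $|m/n-\theta_0|<\eta$, the $n$-manifold
\[W=T^{\ell-1}\times[-1,1]\times S^k\]
has a positive pair in setting (I). Near both boundary components the pair is $(\gamma+dr^2+r^2h_k,\log r)$, with $\gamma$ flat and $r$ close to $2$. Pull it back by multiplication by an integer $j$ on the torus, and rescale the metric by $j^{-2}$. This gives another such pair on $W$, with the same $\gamma$ and with $r$ close to $2/j$, up to an additive constant in the function.

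After decreasing $\eta$, two further conditions hold in setting (I): the inequalities \eqref{eq:hyp} for all $q\geq k+1$, and $k\theta-1+\iota-\mu>0$. Indeed, they are strict at $(\theta,\iota)=(\theta_0,0)$.

Now embed $T^{\ell-1}\times[-1,1]$ in an interior chart of $Y$. Let $Y_0$ be the complement of its interior, with $\p_+Y_0=T^{\ell-1}\times\{\pm1\}$. Every component of $Y_0$ meets $\p_+Y_0$, so $(Y_0,\p_-Y)$ has a handle decomposition without $\ell$-handles. The surgeries leading to $M_{Y_0}$ thus have $q\geq k+1$, and $M_{Y_0}$ has a positive pair.

Apply Lemma \ref{lemma:neck} to $\p_+Y_0\times D^{k+1}\subset M_{Y_0}$, with the flat metric $\gamma$ and $a=\xi_0=1$. For large $j$ we can replace the region $\{r<2/j\}$ by $W$. The result is a positive pair on $M_Y$. This proves (ii) with $\theta_k=\theta_0-\eta/2$.
\end{proof}

\section{The Case of Almost Nonnegative Ricci Curvature}\label{sec:ricci}

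In this section we assume that $\diam M=1$, $\Ric\geq-\epsilon\geq-1$ and $b_1(M)>m$. The constants $c,C$, and those implicit in $O(\cdot)$, depend only on $n$. A bar denotes the average over $M$.

\subsection{Curvature in terms of harmonic forms}

By Li-Yau \cite{LY80,LY86}, the first nonzero eigenvalue of $M$ is at least $c$, and the heat kernel at time $1$ is at most $C/\Vol(M)$. If $\omega$ is a harmonic 1-form, then $v=|\omega|^2$ satisfies $\Delta v\geq-2\epsilon v$. Hence, for $T\geq2$,
\[v\leq e^{2\epsilon T}e^{T\Delta}v\leq e^{2\epsilon T}(1+Ce^{-cT})\,\overline v.\]
Taking $T=\epsilon^{-1/2}$, we recover the well-known estimate
\begin{equation}\label{eq:sup}
\sup_M|\omega|^2\leq(1+o(1))\,\overline{|\omega|^2}\qquad\text{as }\epsilon\to0.
\end{equation}
Together with Bochner's formula, this proves \eqref{eq:bochner} for $m=1$. From now on $m\geq2$.

Let $\eta\in(0,\frac12)$ be a constant to be fixed later. Choose harmonic forms $\omega_1,\cdots,\omega_{m+1}$, with $\omega_1$ a multiple of the given form $\omega$, whose Gram matrix $\gamma_{ab}=\langle\omega_a,\omega_b\rangle$ has average $(1-\eta)I$. We apply \eqref{eq:sup} to their linear combinations. If $\epsilon$ is small in terms of $n$ and $\eta$, this gives $\gamma\leq(1-\eta/2)I$. Set
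\[A=I-\gamma,\qquad t=\tr A.\]
Then $A>0$, $|A|\leq t$, $t\geq\eta$ and $\overline t\leq n\eta$.

\vspace{6pt}
\textbf{Notations.} Latin indices run from $1$ to $m+1$ and are summed when repeated. Let $X_a$ be the vector field dual to $\omega_a$. It is divergence-free, and we write $\p_a$ for the derivative along it. Let $U_a=\D\omega_a$, which is symmetric and trace-free, and let $|U|^2=\sum_a|U_a|^2$. Note that $|\D A|\leq C|U|$.

On $\{t<\frac12\}$, the fields $X_a$ span a distribution $E$ with orthonormal frame $e_a=(\gamma^{-1/2})_{ab}X_b$. We denote the $E^\perp$ component of a gradient by $\D^\perp$, and set
\[F_a=\p_at,\qquad D_a=\p_bA_{ab},\qquad G^2=|F|^2+|D|^2+|\D^\perp A|^2.\]
Thus $|\D t|\leq CG$ and $G\leq C|U|$. Finally, define symmetric matrices
\[K^\perp_{ab}=\Ric(e_a,e_b)-R(e_a,e_c,e_c,e_b),\qquad K=\C(E)\,I-K^\perp.\]
For a unit vector $\xi\in\RR^{m+1}$, the number $K(\xi,\xi)$ is the value of $\C_m$ on the orthogonal complement of $\xi_ae_a$ in $E$. Therefore
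\begin{equation}\label{eq:Klower}
K\geq-\C_m^-\,I.
\end{equation}

\begin{lemma}\label{lemma:div}
On $\{t<\frac12\}$ there are smooth vector fields
\begin{align*}
Y_{ab}&=\D^\perp A_{ab}+(D_a-\tfrac12F_a)X_b+(D_b-\tfrac12F_b)X_a+O(t|U|),\\
Y&=m\D^\perp t+\big(F_a+(m-1)D_a\big)X_a+O(t|U|),
\end{align*}
such that
\begin{align}
K^\perp_{ab}&=-\tfrac12\Div Y_{ab}+O(|U|^2),\label{eq:Kperp}\\
\tr K&\leq-\tfrac12\Div Y-\tfrac12|U|^2+C\big(G^2+t|U|^2\big).\label{eq:trK}
\end{align}
\end{lemma}

\begin{proof}
Let $\pi$ be the projection onto $E^\perp$, so that $|\D\pi|\leq C|U|$. Set $\Gamma_{abc}=U_a(X_b,X_c)$ and $H_a=\tr(\pi U_a)$. We have $\p_cA_{ab}=-\Gamma_{abc}-\Gamma_{bac}$. Since $U_a$ is trace-free, this gives
\[H_a=-\Gamma_{abb}+O(t|U|)=D_a-\tfrac12F_a+O(t|U|).\]

Let $\{e_\alpha\}$ be an orthonormal frame of $E^\perp$. By the Ricci identity,
\[\begin{aligned}
\sum_\alpha R(e_\alpha,X_a,X_b,e_\alpha)&=\sum_\alpha\big[(\D_{e_\alpha}U_b)(X_a,e_\alpha)-(\D_{X_a}U_b)(e_\alpha,e_\alpha)\big]\\
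&=\Div\big(\pi U_bX_a-H_bX_a\big)+O(|U|^2).
\end{aligned}\]
Symmetrize in $a,b$, using $\pi(U_aX_b+U_bX_a)=-\D^\perp A_{ab}$. Then multiply on both sides by $\gamma^{-1/2}=I+O(t)$, and move these factors inside the divergence. This proves \eqref{eq:Kperp}.

For \eqref{eq:trK} we must keep track of the quadratic terms. Note that
\begin{equation}\label{eq:split}
\tr K=\frac{m+1}2\tr_E\Ric+\frac{m-1}2\tr K^\perp.
\end{equation}
In the rest of the proof, scalar formulas are understood up to errors $O(t|U|^2)$. Write $|U|^2=|\Gamma|^2+2|U'|^2+|U''|^2$, where $U'$ and $U''$ have components $U_a(X_b,e_\alpha)$ and $U_a(e_\alpha,e_\beta)$ respectively.

Let $f=\frac12\log\det\gamma$, so that $\D f=-\frac12\D t+O(t|U|)$. Bochner's formula $\frac12\Delta\gamma_{ab}=\langle U_a,U_b\rangle+\Ric(X_a,X_b)$ gives
\[\tr_E\Ric=\Delta f-|U|^2+\tfrac12|\D^\perp A|^2+\tfrac12\,\p_cA_{ab}\,\p_cA_{ab}.\]
With $J=\Gamma_{abc}\Gamma_{bac}$ we have
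\[\tfrac12\,\p_cA_{ab}\,\p_cA_{ab}=|\Gamma|^2+J,\qquad\p_cA_{ab}\,\p_aA_{bc}=|\Gamma|^2+3J.\]
The vector field $Z=A_{ab}(\p_aA_{bc}\,X_c-D_bX_a)$ is $O(t|U|)$. As $[X_a,X_c]=O(|U|)$, its divergence is $\p_cA_{ab}\,\p_aA_{bc}-|D|^2$. Eliminating $J$, we get
\begin{equation}\label{eq:ricE}
\tr_E\Ric\leq\Div\big(\D f+\tfrac13Z\big)-\tfrac13|\Gamma|^2-2|U'|^2-|U''|^2+CG^2.
\end{equation}

Next, Walczak's formula \cite{Walczak} for the complementary distributions $E_1=E$ and $E_2=E^\perp$ states that
\[\tr K^\perp=\Div(\vec H_1+\vec H_2)+\sum_{i=1}^2\big(|\vec H_i|^2+|T_i|^2-|S_i|^2\big).\]
Here $S_i$ and $T_i$ are the symmetric and antisymmetric parts of the second fundamental form of $E_i$, and $\vec H_i=\tr S_i$. The forms $\omega_a$ are closed, so $T_2=0$. We also have $|T_1|^2\leq|U'|^2$, $\vec H_1=\D^\perp f$ and $\langle\vec H_2,X_a\rangle=-H_a$. Hence
\begin{equation}\label{eq:mixed}
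\tr K^\perp\leq\Div\big(\D^\perp f+\vec H_2\big)+|U'|^2+CG^2.
\end{equation}

Insert \eqref{eq:ricE} and \eqref{eq:mixed} into \eqref{eq:split}. The vector fields add up to $-\frac12Y$, with $Y$ as stated. Since $m\geq2$, the remaining terms satisfy
\[-\frac{m+1}6|\Gamma|^2-\frac{m+3}2|U'|^2-\frac{m+1}2|U''|^2\leq-\frac12|U|^2.\qedhere\]
\end{proof}

\subsection{The matrix weight}

The term $CG^2$ in \eqref{eq:trK} contains the mean curvature of $E^\perp$, which is the source of positivity in Xu's examples. We absorb it with the help of the trace-free part of $K$. Set $\hat A=A/t$, and for a small $s>0$ define
\[W=t^{-s}I+W_0,\qquad W_0=(m-1)s\,t^{-s}\Big(\hat A-\frac{I}{m+1}\Big).\]

\begin{lemma}\label{lemma:weight}
There are $s,\delta\in(0,\frac14)$, depending only on $n$, such that on $\{t<2\delta\}$ we have $W>0$ and
\[\langle W,K\rangle\leq\Div\mathcal Y-c\,t^{-s}\big(|U|^2+t^{-1}|\D t|^2\big)\]
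for a smooth vector field $\mathcal Y$ with $|\mathcal Y|\leq Ct^{-s}|U|$.
\end{lemma}

\begin{proof}
The matrix $W$ is positive because $\hat A>0$ and $s<1$. As $W_0$ is trace-free, we have $\langle W,K\rangle=t^{-s}\tr K-\langle W_0,K^\perp\rangle$. Also,
\[\D t^{-s}=-s\,t^{-s-1}\D t,\qquad\D W_0=(m-1)s\,t^{-s-1}\big(\D A-\hat A\,\D t+O(sG)\big).\]
Set $\mathcal Y=\frac12\big((W_0)_{ab}Y_{ab}-t^{-s}Y\big)$. Lemma \ref{lemma:div} and the product rule give
\begin{equation}\label{eq:WK}
\begin{aligned}
\langle W,K\rangle&\leq\Div\mathcal Y-\tfrac12s\,t^{-s-1}Q-\tfrac12t^{-s}|U|^2\\
&\qquad+C(s^2+t)\,t^{-s-1}G^2+C(s+t)\,t^{-s}|U|^2,
\end{aligned}
\end{equation}
where
\[\begin{aligned}
Q&=m|\D^\perp t|^2+(m-1)\Big[|\D^\perp A|^2-\hat A_{ab}\langle\D^\perp t,\D^\perp A_{ab}\rangle\Big]\\
&\qquad+|F|^2+(m-1)\Big[D\cdot F+(D-\hat AF)\cdot(2D-F)\Big].
\end{aligned}\]
Since $|\hat A|\leq1$, the first line of $Q$ is at least $\frac12|\D^\perp A|^2$. The bracket in the second line equals
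\[|D|^2+|D-\hat AF|^2+F\cdot(\hat A-\hat A^2)F,\]
and this is at least $|D|^2$ because $0<\hat A\leq I$. Thus $Q\geq\frac12G^2$. The second line of \eqref{eq:WK} is now absorbed by choosing first $s$ and then $\delta$ sufficiently small.
\end{proof}

The forms $\omega_a$ may degenerate where $t$ is large. In that region we use the Ricci lower bound instead.

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Define
\[I_1=\int_{\{t\leq\delta\}}t^{-s}\big(|U|^2+t^{-1}|\D t|^2\big),\qquad I_2=\int_{\{t>\delta\}}|U|^2,\]
so that $\int_M|U|^2\leq I_1+I_2$. Take a cutoff function of $t$ that equals $1$ for $t\leq\delta$ and vanishes for $t\geq\frac32\delta$. Multiply the inequality of Lemma \ref{lemma:weight} by it and integrate. Using \eqref{eq:Klower} and $t\geq\eta$, we obtain
\begin{equation}\label{eq:I1}
I_1\leq C\eta^{-s}\int_M\C_m^-+CI_2.
\end{equation}

On all of $M$, Bochner's formula gives $\Delta t\leq-2|U|^2+2n\epsilon$. Assume that $4n\eta\leq\delta$. Let $\chi$ be the continuous function that vanishes on $[0,2n\eta]$, equals $1$ on $[4n\eta,\infty)$, and is linear in between. Integrating against $\chi(t)$ yields
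\[2I_2\leq\int_M\chi'(t)|\D t|^2+2n\epsilon\Vol\{t\geq2n\eta\}.\]
The first term on the right is at most $C\eta^sI_1$. Since $\overline t\leq n\eta$, the Poincar\'e inequality gives
\[\Vol\{t\geq2n\eta\}\leq\eta^{-2}\int_M(t-\overline t)^2\leq C\eta^{-2}\int_M|U|^2.\]
Therefore
\begin{equation}\label{eq:I2}
I_2\leq C\eta^sI_1+C\epsilon\eta^{-2}(I_1+I_2).
\end{equation}
The constants in \eqref{eq:I1} and \eqref{eq:I2} do not depend on $\eta$ or $\epsilon$. Choosing first $\eta$ and then $\epsilon$ small in terms of $n$, we get $I_1+I_2\leq C(n)\int_M\C_m^-$. This proves \eqref{eq:bochner}.

If $\C_m\geq0$, then all harmonic 1-forms are parallel. By de Rham's theorem the universal cover splits as $\RR^{b_1}\times N$. For a unit vector $e$ tangent to $N$, we have $\Ric_N(e,e)=\C(\RR^{m-1}\oplus\RR e)\geq0$.
\end{proof}

\section{Perturbations of Product Metrics}\label{sec:product}

\begin{proof}[Proof of Corollary \ref{cor:product}]
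If $\ell<m$, then the product metric has $\C_m>0$ by \eqref{eq:half}. If $\ell>m$, then Theorem \ref{thm:rigidity} applies to all metrics that are $C^2$-close to the product. Any such metric with $\C_m\geq0$ has a local flat factor of dimension larger than $m$, on which $\C_m$ vanishes. It remains to consider $\ell=m$. Set $k=n-m$.

Suppose first that $n(m-2)>m^2-2$. Then $m\geq3$ and $b:=\frac{k^2(m-2)}{2(m-1)}-k>0$. We use the metric of \cite{Xu} with a correction term. For functions $\phi,\psi$ on $T^m$, let
\[g=e^{2w}g_{\mathrm{flat}}+e^{2\phi}g_N,\qquad w=\psi-\frac{k\phi}{m-1}.\]
Formula \eqref{eq:warped} with $u=0$ gives, in terms of the flat metric,
\[e^{2w}\,\C(TT^m)=b|d\phi|^2-(m-1)\Delta\psi-\tfrac12(m-1)(m-2)|d\psi|^2.\]
Take a nonconstant function $\phi_0$, let $b_0>0$ be the average of $b|d\phi_0|^2$, and solve $(m-1)\Delta\psi_0=b|d\phi_0|^2-b_0$. For $(\phi,\psi)=(\tau\phi_0,\tau^2\psi_0)$ the right side equals $b_0\tau^2+O(\tau^4)$, while $\Lambda=O(\tau)$. By Lemma \ref{lemma:fiber}, we have $\C_m>0$ for small $\tau>0$. These metrics converge smoothly to the product as $\tau\to0$.

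Finally, suppose that $n(m-2)\leq m^2-2$, and that metrics $g_i$ with $\C_m>0$ converge smoothly to the product. Passing to a finite cover, we may assume that $N$ is simply connected. We show that no singularities arise in the slicing procedure.

Suppose that metrics and weights on $T^j\times N$, $j\geq1$, converge smoothly to the product of a flat metric with $g_N$ and to the constant $1$. Minimize the weighted area among integral cycles homologous to $T^{j-1}\times N$. A subsequence of minimizers converges, with convergence of masses, to a minimizer for the product metric. The limit is calibrated by a parallel form and its class is primitive. So it is a single slice $T^{j-1}\times N$ with multiplicity one.

By Allard's regularity theorem \cite{Allard} and Schauder estimates, the minimizers are eventually smooth graphs that converge smoothly to this slice. Their stability operators converge to $-\Delta$, so their normalized first eigenfunctions converge smoothly to $1$. We are thus in the same situation, with $j-1$ in place of $j$. After $m$ steps we obtain a stable weighted slicing of order $m$ for some $g_i$. This contradicts Theorem \ref{thm:BHJ}.
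\end{proof}

\end{document}
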